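\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathfrak{C}}
\newcommand{\CCn}{\mathfrak{C}_n}
\newcommand{\CCnr}{\mathfrak{C}_{n,r}}
\newcommand{\Gnr}{G_{n,r}}
\newcommand{\Bnr}{\mathcal{B}_{n,r}}
\newcommand{\Rnr}{\mathcal{R}_{n,r}}
\newcommand{\Xn}{X_n}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}

\title[Automorphisms via torsion and swaps]{Automorphisms via torsion and
swaps: a short proof for the Higman--Thompson groups $G_{n,r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleak, Cameron, Maissel, Navas and Olukoya identified the automorphism group
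of the Higman--Thompson group $\Gnr$ with the group of homeomorphisms of
Cantor space given by finite bi-synchronizing transducers. We give a short
proof of their theorem, for all $n$ and $r$, starting from the definitions.
Rubin's theorem is replaced by an algebraic test for two torsion elements to
have disjoint supports. Synchronization is read off from the conjugates of
finitely many swaps of cones, and no transducer is ever multiplied, inverted
or minimised.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a short, self-contained proof of the theorem of Bleak,
Cameron, Maissel, Navas and Olukoya \cite{BCMNO} which determines the
automorphisms of the Higman--Thompson groups $\Gnr$ \cite{Higman}, Thompson's
group $V=G_{2,1}$ among them.

The automorphisms of $F$ and $T$ were found by Brin \cite{Brin}, and Brin and
Guzm\'an \cite{BG} went on to study their $n$-ary relatives. For $\Gnr$ the
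answer is phrased in terms of the transducers of Grigorchuk, Nekrashevych and
Sushchanski\u{\i} \cite{GNS}. The proof in \cite{BCMNO} has four stages.
Rubin's theorem \cite{Rubin} turns an automorphism into a homeomorphism. An
inductive construction on tail classes leads to the finiteness of its set of
local actions. An analysis of the inverse transducer yields synchronization.
Lastly, products and cores of transducers give the converse. The simplest
earlier proof known to us is that of Elliott \cite{Elliott}, which treats the
groups $dV_n$ and so covers the case $r=1$. It replaces the two middle stages
by a much shorter argument, but keeps Rubin's theorem, minimal transducers,
and the calculus of products and cores.

Our proof has two independent steps and needs none of these tools. First, we
recover the clopen subsets of Cantor space as the supports of torsion
elements, so that an automorphism gives a homeomorphism by Stone duality.
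Second, we show directly that a homeomorphism conjugates $\Gnr$ into itself
exactly when it has a strongly synchronizing transducer. Stone duality is the
only result that we quote.

\subsection{The spaces and the groups}

Fix integers $n\geq2$ and $r\geq1$, and let $\Xn=\{0,\ldots,n-1\}$. The Cantor
space $\CCnr$ consists of the infinite words which begin with one of $r$
\emph{dotted letters} $\dot0,\dot1,\ldots$ and continue with letters of $\Xn$.
The group $\Gnr$ acts on it by replacing finite prefixes. The \emph{local
action} $h_\nu$ of a homeomorphism $h$ records what $h$ does to the letters
that follow the prefix $\nu$.

The homeomorphisms represented by finite transducers make up the rational
group $\Rnr$. A transducer is \emph{strongly synchronizing} if its state
depends only on a bounded number of the most recently read letters. We write
$\Bnr$ for the set of \emph{bi-synchronizing} homeomorphisms: those $h$ for
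which both $h$ and $h^{-1}$ are represented by finite strongly synchronizing
transducers. Sections~\ref{sec:words} and~\ref{sec:transducers} give the
precise definitions.

\subsection{Statements of results and earlier work}

Our goal is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BCMNO}}]\label{thm:main}
The subset $\Bnr$ of $\Rnr$ is a subgroup containing $\Gnr$, and its action on
$\Gnr$ by conjugation is an isomorphism $\Bnr\to\Aut(\Gnr)$.
\end{theorem}

It follows at once from the next two statements, one for each step of the
proof.

\begin{theorem}\label{thm:spatial}
Every automorphism of $\Gnr$ is conjugation by a unique homeomorphism of
$\CCnr$.
\end{theorem}

This is a special case of Rubin's theorem, for which see also \cite{BEM}. A
reader content to quote that theorem may skip Section~\ref{sec:torsion}. The
idea behind our proof comes from Fremlin \cite[384D]{Fremlin}, whose argument
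was adapted to Cantor spaces by Bezuglyi and Medynets \cite[Section 5]{BM} and
Matui \cite[Section 3]{Matui}. They start from the involutions in the
centralizer of an involution which commute with all their conjugates there.
They then take a centralizer, a set of squares and another centralizer to
reach a local subgroup, from which the space is rebuilt. We work instead with
all torsion elements $t$, and with one subgroup for each: the largest abelian
normal subgroup $M(t)$ of the centralizer of $t$. This subgroup detects
disjointness by itself, and the supports of torsion elements already form the
whole Boolean algebra of clopen sets. The groups $M(t)$ occur in the known
descriptions of centralizers \cite{Centralizers,MPN}, which we do not use.

\begin{theorem}\label{thm:sync}
For $h\in\Homeo(\CCnr)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $h^{-1}\Gnr h\subseteq\Gnr$.
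\item[(b)] There is $m$ such that $h_{\eta w}=h_{\zeta w}$ for all non-empty
prefixes $\eta,\zeta$ of points of $\CCnr$ and all $w\in\Xn^m$.
\item[(c)] $h$ is represented by a finite strongly synchronizing transducer.
\end{enumerate}
\end{theorem}

These implications are also known; it is the proofs that are shortened. For
(a)$\Rightarrow$(b) we use Elliott's idea of comparing the two sides of the
equation $gh=hg^h$ \cite[Lemmas 4.10 and 4.11]{Elliott}, followed by a form of
the induction in \cite[Corollary 6.17]{BCMNO}. Elliott makes the comparison in
products of minimal transducers, whereas we make it on points. For
(b)$\Rightarrow$(c) we use the transducer of local actions from \cite{GNS}.
The implication (c)$\Rightarrow$(a) is obtained in \cite[Section 2]{DO}, for
$r=1$, from a product of three transducers. For bi-synchronizing $h$ it is
obtained in \cite{BCMNO,Elliott} by showing that such maps form a group, on
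which passage to the core is a homomorphism with kernel the Higman--Thompson
group. Here it takes one paragraph, and the fact that $\Bnr$ is a group is a
consequence.

\subsection{An example}

Synchronization of $h$ does not imply that of $h^{-1}$. With addition modulo
$2$, define a homeomorphism $h$ of $\CC_{2,1}$ by
\[
\dot0\,x_1x_2x_3\ldots\ \longmapsto\ \dot0\,x_1(x_1+x_2)(x_2+x_3)\ldots.
\]
A transducer for $h$ need only remember the last letter read, so $h$ satisfies
(c). The inverse forms partial sums, so its local actions at $\dot00w$ and
$\dot01w$ differ for every $w$, and it fails (b). Thus $h^{-1}Vh$ is a proper
subgroup of $V$. Subgroups of this kind are studied in \cite{DO}.

\section{Words, Cones, and Swaps}\label{sec:words}

From now on $G=\Gnr$ and $\CC=\CCnr$, and $\CCn=\Xn^\omega$. Maps act on the
right, $g^h=h^{-1}gh$, and $\supp g$ is the set of points moved by $g$. Note
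that $\supp(g^h)=(\supp g)h$. Concatenation of words is written by
juxtaposition, or with a dot where that is clearer.

An \emph{address} is a non-empty finite prefix of a point of $\CC$. The
\emph{cone} at the address $\nu$ is $U_\nu=\{\nu z\mid z\in\CCn\}$. Cones are
clopen and form a basis, and any two are nested or disjoint. By compactness,
every clopen set is a finite disjoint union of cones.

\begin{definition}
For addresses $\eta$ and $\zeta$, the \emph{cone map}
$g_{\eta,\zeta}\colon U_\eta\to U_\zeta$ sends $\eta z$ to $\zeta z$. The
group $G$ consists of the homeomorphisms $g$ of $\CC$ for which $\CC$ has a
finite partition into cones, on each of which $g$ is a cone map.
\end{definition}

A cone map restricts to a cone map on each subcone. So, by compactness,
\emph{a homeomorphism of $\CC$ lies in $G$ if and only if it agrees with a
cone map near each point}. This gives us two supplies of elements.
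\begin{enumerate}
\item If $U_\eta$ and $U_\zeta$ are disjoint, then $G$ contains their
\emph{swap}, which exchanges $\eta z$ with $\zeta z$ for all $z\in\CCn$ and
fixes every other point. Swaps among three disjoint subcones show that the
elements of $G$ supported in any given cone form a non-abelian group.
\item If $g\in G$ and $U$ is a $g$-invariant clopen set, then $G$ contains the
\emph{piece} $g[U]$, which agrees with $g$ on $U$ and fixes every other point.
\end{enumerate}

\section{Recovering the Space from Torsion}\label{sec:torsion}

In this section we prove Theorem~\ref{thm:spatial}. We first match clopen sets
with torsion elements (the identity included). We then express disjointness of
supports in purely group-theoretic terms, so that every automorphism must
respect it.

\begin{lemma}\label{lem:torsion}
A torsion element of $G$ which fixes a point is the identity near that point.
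The supports of the torsion elements of $G$ are exactly the clopen subsets of
$\CC$.
\end{lemma}

\begin{proof}
Let the torsion element $t$ fix $p$, and agree with $g_{\eta,\zeta}$ on a cone
$U_\eta$ containing $p$. The cones $U_\eta$ and $U_\eta t=U_\zeta$ meet, so
they are nested. A bijection of finite order cannot carry a set to a proper
subset or superset of itself, so $\eta=\zeta$. This proves the first claim,
and shows that the open set $\supp t$ is also closed.

Conversely, a finite disjoint union of cones $U_{\nu_i}$ is the support of the
torsion element which sends $\nu_ixz$ to $\nu_i(x+1)z$, for $x\in\Xn$ and
$z\in\CCn$, with addition modulo $n$.
\end{proof}

\begin{definition}
For a torsion element $t\in G$, let $M(t)$ be the group of those elements of
the centralizer $C_G(t)$ which map each $\gen t$-orbit in $\CC$ to itself.
\end{definition}

Every piece of $t$ lies in $M(t)$, and every element of $M(t)$ is supported in
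$\supp t$.

\begin{lemma}\label{lem:M}
The group $M(t)$ is an abelian normal subgroup of $C_G(t)$, and it contains
every abelian normal subgroup of $C_G(t)$.
\end{lemma}

\begin{proof}
The group $M(t)$ is the kernel of the action of $C_G(t)$ on the set of
$\gen t$-orbits, so it is normal. On any one orbit each of its elements acts
as a power of $t$, so it is abelian.

Let $N$ be a normal subgroup of $C_G(t)$ which is not contained in $M(t)$. We
show that $N$ is not abelian. Choose $g\in N$ and $p\in\CC$ with
$pg\notin p\gen t$, and let $d=|p\gen t|$. Take a cone $W$ containing $p$ so
small that
\[
W,\ Wt,\ \ldots,\ Wt^{d-1},\ Wg
\]
are pairwise disjoint and, by Lemma~\ref{lem:torsion}, $t^d$ is the identity
on $W$. The set $Y=W\gen t$ is $t$-invariant and misses $Wg$, so it misses
$Wg\gen t=Yg$.

For any $c\in G$ supported in $W$, put $\hat c=c\,c^t\cdots c^{t^{d-1}}$. The
factors have disjoint supports in $Y$, and conjugation by $t$ permutes them
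cyclically, so $\hat c\in C_G(t)$. Hence $N$ contains
\[
g^{-1}g^{\hat c}=(\hat c^{-1})^g\,\hat c.
\]
Since $(\hat c^{-1})^g$ is supported in $Yg$, this element preserves $W$ and
acts on it as $c$. There are two choices of $c$ which do not commute, so $N$
is not abelian.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Torsion elements $s,t\in G$ have disjoint supports if and only if $s$
centralizes $M(t)$ and $M(s)\cap M(t)=1$.
\end{lemma}

\begin{proof}
The conditions are necessary, because $M(s)$ is supported in $\supp s$ and
$M(t)$ in $\supp t$. Suppose that they hold, and let $U=\supp t$. Each
$t$-invariant clopen set $Y\subseteq U$ is the support of $t[Y]\in M(t)$, so
$s$ preserves $Y$. Each $\gen t$-orbit in $U$ is an intersection of such sets
$Y$, namely the sets $W\gen t$ for small cones $W$ about one of its points.
So $s$ preserves $U$ and each orbit in $U$. As $s$ commutes with $t\in M(t)$,
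it follows that $s[U]\in M(t)$. But $s[U]$ is a piece of $s$, so it also lies
in $M(s)$. Hence $s[U]=1$; that is, $\supp s$ misses $U$.
\end{proof}

We now apply Stone duality \cite{Stone}, in the following form: every
automorphism of the poset of clopen subsets of a Cantor space is induced by a
homeomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:spatial}]
Let $\phi\in\Aut(G)$, and let $s,t$ range over the torsion elements of $G$.
Lemma~\ref{lem:M} gives $M(t)\phi=M(t\phi)$. So, by Lemma~\ref{lem:disjoint},
$s$ and $t$ have disjoint supports if and only if $s\phi$ and $t\phi$ do. Now
$\supp s\subseteq\supp t$ exactly when every clopen set missing $\supp t$ also
misses $\supp s$, and the clopen sets are the supports of torsion elements.
Therefore
\[
\supp s\subseteq\supp t\quad\Longleftrightarrow\quad
\supp(s\phi)\subseteq\supp(t\phi).
\]
Thus $\supp t\mapsto\supp(t\phi)$ is a well-defined automorphism of the poset
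of clopen sets. Let $h$ be a homeomorphism inducing it. For $g\in G$ we have
\[
(\supp t)gh=(\supp t^g)h=\supp\bigl((t\phi)^{g\phi}\bigr)=(\supp t)h(g\phi).
\]
So $gh$ and $h(g\phi)$ have the same effect on every clopen set, and hence are
equal. That is, $g\phi=g^h$. Any homeomorphism inducing $\phi$ must send
$\supp t$ to $\supp(t\phi)$ for all $t$, so $h$ is unique.
\end{proof}

\section{Local Actions and Transducers}\label{sec:transducers}

This section contains only definitions, which follow
\cite[Sections 4, 5.3 and 7.1]{BCMNO}.

Call a map from $\CCn$ to infinite words \emph{reduced} if its values do not
all begin with the same letter. Splitting off the longest common prefix of the
values, we can write any injective map $F$ from $\CCn$ to infinite words in
exactly one way as
\[
(z)F=\alpha\cdot(z)f\qquad(z\in\CCn),
\]
with $\alpha$ a finite word and $f$ reduced. We call $f$ the \emph{reduction}
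of $F$. Prefixing one fixed word to all the values of $F$ does not change its
reduction.

\begin{definition}
Let $h\in\Homeo(\CC)$ and let $\nu$ be an address. The \emph{local action}
$h_\nu$ is the reduction of $z\mapsto(\nu z)h$. Thus
\[
(\nu z)h=\theta(\nu)\cdot(z)h_\nu\qquad(z\in\CCn),
\]
where $\theta(\nu)$, the longest common prefix of $U_\nu h$, is empty or an
address.
\end{definition}

\begin{definition}
A \emph{finite transducer} for $\CC$ has a finite set of states $Q=R\sqcup S$
and an initial state $q_0\in R$. The state $q_0$ reads the dotted letters, and
every other state reads the letters of $\Xn$. On reading $x$ in the state $q$,
the transducer writes a finite word $\lambda(x,q)$ and moves to a state
$\pi(x,q)\neq q_0$. Reading letter by letter extends $\pi$ to finite words,
and $\lambda$ to finite and infinite words. We require that:
\begin{enumerate}
\item transitions from $R$ to $R$ write nothing, transitions from $R$ to $S$
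write an address, and transitions from $S$ stay in $S$ and write a word over
$\Xn$;
\item from every state, infinite inputs produce infinite outputs.
\end{enumerate}
The transducer \emph{represents} the map $p\mapsto\lambda(p,q_0)$ on $\CC$. It
is \emph{strongly synchronizing} if there is $m$ such that, for each
$w\in\Xn^m$, the state $\pi(w,q)$ is the same for all $q\neq q_0$.
\end{definition}

Condition (1) just ensures that the output contains one dotted letter, at its
start. Synchronization at level $m$ implies synchronization at all higher
levels, so the transducers for an element of $\Bnr$ and its inverse can be
taken to synchronize at a common level.

\section{From Swaps to Synchronization, and Back}\label{sec:sync}

We now prove Theorem~\ref{thm:sync}, and with it Theorem~\ref{thm:main}. Both
directions rest on one observation. The local actions $h_\eta$ and $h_\zeta$
agree when $h$ conjugates the replacement of $\eta$ by $\zeta$ to a single
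prefix replacement, and conversely. Compactness makes the depth at which this
happens uniform, and finitely many swaps control all addresses.

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
(a)$\Rightarrow$(b). For addresses $\eta,\zeta$, write $\eta\approx_k\zeta$ if
$h_{\eta w}=h_{\zeta w}$ for all words $w$ over $\Xn$ of length at least $k$.
This equivalence relation grows with $k$, and $\eta\approx_k\zeta$ implies
$\eta x\approx_k\zeta x$ for $x\in\Xn$.

Suppose that $U_\eta$ and $U_\zeta$ are disjoint, and let $g$ be their swap.
Since $g^h\in G$, we can partition $\CC$ into finitely many cones on which
$g^h$ is a cone map. By uniform continuity there is $k$ such that, whenever
$|w|\geq k$, the set $U_{\eta w}h$ lies in one of these cones, say $U_\alpha$,
on which $g^h=g_{\alpha,\beta}$. Writing $(\eta wz)h=\alpha\cdot(z)F$, we get
\[
(\zeta wz)h=(\eta wz)gh=(\eta wz)hg^h=\beta\cdot(z)F.
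\]
So $h_{\eta w}$ and $h_{\zeta w}$ are both the reduction of $F$. Hence
$\eta\approx_k\zeta$.

Fix one $k$ which serves for the finitely many pairs of disjoint cones with
addresses of length $2$ or $3$. The cones with addresses of length $2$ are
pairwise disjoint, and each cone with an address of length $3$ misses one of
them. So all addresses of length $2$ or $3$ are equivalent to $\mu=\dot00$. If
$\nu\approx_k\mu$, then $\nu x\approx_k\mu x\approx_k\mu$. By induction, all
addresses of length at least $2$ are equivalent to $\mu$. In particular
$\eta x\approx_k\zeta x$ for all addresses $\eta,\zeta$ and all $x\in\Xn$,
which gives (b) with $m=k+1$.

\smallskip
(b)$\Rightarrow$(c). By (b), the local action at an address of length greater
than $m$ depends only on its last $m$ letters. So $h$ has finitely many local
actions. Take these as states, together with $q_0=h$. For a state $q$ and a
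letter $x$ that it reads, define $\lambda$ and $\pi$ by
\[
(xz)q=\lambda(x,q)\cdot(z)\pi(x,q),\qquad\pi(x,q)\text{ reduced}.
\]
Uniqueness of reductions gives $\pi(x,q_0)=h_x$ and $\lambda(x,q_0)=\theta(x)$
for dotted $x$, and
\[
\pi(x,h_\nu)=h_{\nu x},\qquad\theta(\nu)\cdot\lambda(x,h_\nu)=\theta(\nu x)
\qquad(x\in\Xn).
\]
Thus reading an address $\nu$ from $q_0$ writes $\theta(\nu)$ and leads to the
state $h_\nu$. Condition (1) holds if $S$ consists of the $h_\nu$ with
$\theta(\nu)$ non-empty, that is, of the states with values in $\CCn$. As
$\nu$ runs through the prefixes of a point $p$, continuity makes the words
$\theta(\nu)$ arbitrarily long prefixes of $ph$. So the transducer represents
$h$, and condition (2) holds because every state is reached from $q_0$.
Finally $\pi(w,h_\eta)=h_{\eta w}$, so (b) says that the transducer is
strongly synchronizing.

\smallskip
(c)$\Rightarrow$(a). Take any transducer for $h$ which synchronizes at some
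level $m$. Let $g\in G$ and $p\in\CC$, and suppose $g$ agrees with
$g_{\eta,\zeta}$ on a cone $U_\eta$ containing $p$. Choose a prefix $\eta w$
of $p$ so long that $|w|\geq m$ and the words $\alpha=\lambda(\eta w,q_0)$ and
$\beta=\lambda(\zeta w,q_0)$ are non-empty, hence addresses. By
synchronization, $\eta w$ and $\zeta w$ lead from $q_0$ to the same state $q$.
Therefore, for all $z\in\CCn$,
\[
(\eta wz)h=\alpha\cdot\lambda(z,q)\qquad\text{and}\qquad
(\eta wz)hg^h=(\zeta wz)h=\beta\cdot\lambda(z,q).
\]
So $g^h$ agrees with $g_{\alpha,\beta}$ on the open neighbourhood
$U_{\eta w}h$ of $ph$. Since $ph$ is an arbitrary point of $\CC$, we conclude
that $g^h\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A homeomorphism $h$ normalizes $G$ if and only if both $h$ and $h^{-1}$
satisfy (a). By Theorem~\ref{thm:sync}, this happens if and only if both
satisfy (c). So $\Bnr$ is the normalizer of $G$ in $\Homeo(\CC)$. In
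particular it is a group containing $G$, and it lies in $\Rnr$ by definition.
By Theorem~\ref{thm:spatial}, conjugation maps this normalizer isomorphically
onto $\Aut(G)$.
\end{proof}

\end{document}
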